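\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\m}{\mathcal}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\jun}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Sharp junta and removal theorems for large cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.8cm}
\begin{abstract}
Stability versions of the Erd\H{o}s--Ko--Rado theorem describe the largest intersecting and cross-intersecting families. For families of arbitrary positive density, the known structural results are the junta theorem of Dinur and Friedgut and its strengthening by Friedgut and Regev. The latter rests on a removal lemma for Kneser graphs with tower-type bounds.

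We prove both the junta theorem and the removal lemma with polynomial bounds, and determine the optimal exponents. Let $p=k/n<1/2$ and $q=1-p$. Every cross-intersecting pair of $k$-uniform families on $[n]$ is contained, up to density $\varepsilon$, in a cross-intersecting pair that depends on only $\varepsilon^{-\alpha-o(1)}$ elements, where $\alpha=\log 4/\log\frac1{4pq}$. Two families that are $\varepsilon$-far from being cross-intersecting span at least an $\varepsilon^{\lambda+o(1)}$ fraction of all disjoint pairs, where $\lambda=2\log\frac1{2p}/\log\frac1{4pq}$. Neither exponent can be lowered. The junta theorem holds for all $n>2k$ with explicit constants.

The proofs use neither shifting nor regularity. They are based on separating two random disjoint sets by a third one so as to minimize relative entropy.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and use $2^V$ and $\binom Vk$ for the families of all subsets and all $k$-subsets of a set $V$. Families $\m A,\m B$ are \emph{cross-intersecting} if no member of $\m A$ is disjoint from a member of $\m B$. A family $\m F$ is \emph{intersecting} if the pair $(\m F,\m F)$ is cross-intersecting. It is a \emph{star} if its members have a common element, and its \emph{diversity} is the least number of members whose deletion leaves a star.

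By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, for $n>2k$ the largest intersecting subfamilies of $\binom{[n]}k$ are stars. Hilton and Milner \cite{HM}, Frankl \cite{Fr}, Kupavskii and Zakharov \cite{KZ} and Kupavskii \cite{Ku} showed in increasing detail that large intersecting families have small diversity. Frankl and Kupavskii \cite{FK} and, recently, Huang and Kupavskii \cite{HK} carried this theory over to cross-intersecting pairs. These theorems are exact, but they concern the top of the range of sizes. Roughly speaking, the families must be as large as the family of sets that meet a fixed triple at least twice. Below that level stars no longer describe the structure, and sporadic configurations appear. For example, the maximum diversity is known for $n\ge\max\{4k,6000\}$ by work of Zhang \cite{Zh}, while a six-point design gives a larger value than the triple when $k$ is large and $n/k$ is a fixed number below $2+\sqrt3$ \cite{Hu}.

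A description of \emph{all} large families has to allow finitely many special elements in place of one. For $J\subset[n]$ and $\m S\subset2^J$, the family
\[
\jun{\m S}:=\{F\subset[n]:F\cap J\in\m S\}
\]
is called a \emph{junta} with center $J$. If $\m S,\m T\subset2^J$ are cross-intersecting, then so are $\jun{\m S},\jun{\m T}$.

\begin{theorem}[Dinur--Friedgut \cite{DF}]\label{thm:DF}
For every $r$ there are $j(r)$ and $c(r)$ with the following property. If $j(r)<k<n/2$ and $\m F\subset\binom{[n]}k$ is intersecting, then there are $J$ with $|J|\le j(r)$ and an intersecting $\m S\subset2^J$ such that $|\m F\setminus\jun{\m S}|\le c(r)\binom{n-r}{k-r}$.
\end{theorem}

This is informative when $k/n$ is small. For an arbitrary fixed ratio $k/n<1/2$, Dinur and Friedgut obtained a junta that need not be intersecting, and conjectured that it can be chosen intersecting. Friedgut and Regev proved this by means of a removal lemma.

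\begin{theorem}[Friedgut--Regev \cite{FR}]\label{thm:FR}
For $0<p<1/2$ and $\varepsilon>0$ there are $\delta>0$ and $j$ such that the following holds for large $n$ and $k=pn$. If $\m F\subset\binom{[n]}k$ spans at most a $\delta$ fraction of the disjoint pairs of $k$-sets, then there are $J$ with $|J|\le j$ and an intersecting $\m S\subset2^J$ such that $|\m F\setminus\jun{\m S}|\le\varepsilon\binom nk$.
\end{theorem}

Their proof follows Fox's proof of the graph removal lemma and gives bounds of tower type. Junta approximations have since become a standard tool \cite{EKL,KL}, but good bounds for them required extra assumptions. Frankl and Kupavskii \cite{FKs} treated shifted families. The spread approximations of Kupavskii and Zakharov \cite{KZs} need $n/k$ to be large. The removal lemma of Das and Tran \cite{DT} concerns families of nearly maximum size.

Our main result gives the optimal trade-off between the size of the center and the error, for all $n>2k$. As far as we know, no polynomial bound was known in this generality.

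\begin{theorem}[Main result]\label{thm:main}
Let $a\ge b\ge1$, $n>2a$ and $t\ge1$ be integers, and put $p=a/n$, $q=1-p$, $\zeta=1-2p$. Let $\m A\subset\binom{[n]}a$ and $\m B\subset\binom{[n]}b$ be cross-intersecting. Then there are $J\subset[n]$ and cross-intersecting $\m S,\m T\subset2^J$ such that
\[
|J|\le 32\,\zeta^{-1}\,t\,4^t
\qquad\text{and}\qquad
\frac{|\m A\setminus\jun{\m S}|}{\binom na}+\frac{|\m B\setminus\jun{\m T}|}{\binom nb}\le2^{11}\zeta^{-5}\,t\,p\,(4pq)^t .
\]
\end{theorem}

For an intersecting family, take $\m A=\m B$ and use the intersecting family $\m S\cap\m T$. When $p$ is small, the error is $O_t\big((k/n)^{t+1}\big)$, so we get a form of Theorem~\ref{thm:DF} with a center of size $O(t4^t)$. Since $4pq<1$, the error also tends to zero as $t\to\infty$ for every fixed $p<1/2$. In particular, the maximum diversity of an intersecting family is determined, up to this error, by intersecting families on $32\zeta^{-1}t4^t$ points.

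Our second result is a polynomial removal lemma. For $0<p<1/2$ and $q=1-p$ put
\[
\alpha(p):=\frac{\log4}{\log\frac1{4pq}},\qquad
\lambda(p):=\frac{2\log\frac1{2p}}{\log\frac1{4pq}} .
\]
Here $\lambda(p)\to2$ as $p\to0$, and $\lambda(p)\sim2/(1-2p)$ as $p\to1/2$.

\begin{theorem}\label{thm:removal}
For all $\zeta_0,\eta>0$ there is $c>0$ such that the following holds. Let $k\ge1$, $p=k/n\le(1-\zeta_0)/2$ and $0<\varepsilon\le1$. Suppose that $\m A,\m B\subset\binom{[n]}k$ and that $\m A\times\m B$ contains fewer than
\[
c\,\varepsilon^{\lambda(p)+\eta}\binom nk\binom{n-k}k
\]
disjoint pairs. Then $\m A$ and $\m B$ can be made cross-intersecting by deleting fewer than $\varepsilon\binom nk$ sets in total.
\end{theorem}

Together, the two theorems give Theorem~\ref{thm:FR} with polynomial bounds, uniformly in $k$ and $n$.

\begin{corollary}\label{cor}
For all $\zeta_0,\eta>0$ there are $c,C>0$ such that, under the hypotheses of Theorem~\ref{thm:removal}, there are $J\subset[n]$ and cross-intersecting $\m S,\m T\subset2^J$ with
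\[
|J|\le C\varepsilon^{-\alpha(p)}\Big(\log\frac2\varepsilon\Big)^{1+\alpha(p)}
\qquad\text{and}\qquad
|\m A\setminus\jun{\m S}|+|\m B\setminus\jun{\m T}|\le\varepsilon\binom nk .
\]
\end{corollary}

Both exponents are best possible. Part (i) below uses a classical construction of Erd\H{o}s and Lov\'asz \cite{EL}; see also Tuza \cite{Tu}.

\begin{proposition}\label{prop:lower}
Let $k>t\ge1$, $n>2k$ and $n\ge2t+\binom{2t}t$.
\begin{itemize}
\item[(i)] There is an intersecting $\m F\subset\binom{[n]}k$ such that, whenever $|J|\le\frac14\binom{2t}t$ and $\m S,\m T\subset2^J$ are cross-intersecting,
\[
|\m F\setminus\jun{\m S}|+|\m F\setminus\jun{\m T}|\ge\frac12\binom{2t}t\binom{n-2t-1}{k-t-1}.
\]
\item[(ii)] There is $\m G\subset\binom{[n]}k$ of size $\binom{2t}t\binom{n-2t}{k-t}$ such that $\m G\times\m G$ contains exactly $|\m G|\binom{n-k-t}{k-t}$ disjoint pairs, and at least $|\m G|$ deletions are needed to make $(\m G,\m G)$ cross-intersecting.
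\end{itemize}
\end{proposition}

Let $n\to\infty$ with $k/n\to p$. The bound in (i), divided by $\binom nk$, tends to a limit that is at least $p(4pq)^t/(4\sqrt t)$. Thus, for $a=b$ and fixed $\zeta$, Theorem~\ref{thm:main} is tight up to factors polynomial in $t$, and $\alpha(p)$ cannot be lowered. In (ii), the density of $\m G$ tends to $\binom{2t}t(pq)^t$ and the fraction of disjoint pairs tends to $\binom{2t}tp^{2t}$. Letting $t\to\infty$ shows that $\lambda(p)$ cannot be lowered. We do not determine the polynomial factors, and we do not claim that Theorem~\ref{thm:main} is tight for $a\ne b$.

\medskip
\noindent{\bf An entropy-based technique.}
If two families cannot be made cross-intersecting cheaply, then duality gives a random disjoint pair $(A,B)$ of their members with nearly uniform marginals. The joint law may be very degenerate; for instance, $B$ may be a function of $A$. We keep only the marginals, insert a set $X$ with $A\subset X\subset[n]\setminus B$, and choose the joint law of least relative entropy. This makes $A$ and $B$ independent given $X$, and both theorems are derived from the resulting identity.

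The minimizer is a discrete Schr\"odinger bridge. Our two entropy inequalities are analogues of results of Conforti \cite{Co} for diffusions; see Samson \cite{Sa} for related work on graphs. The conditioning in Lemma~\ref{lem:tensor} is a standard device of network information theory \cite{CK}, and Lemma~\ref{lem:sdpi} is a strong data processing inequality in the sense of Ahlswede and G\'acs \cite{AG}. We prove all of these inequalities from scratch.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:pre} collects standard facts. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from one lemma on convex families. Section~\ref{sec:triples} introduces the entropy-minimizing triples, and Section~\ref{sec:convex} uses them to prove that lemma. Theorem~\ref{thm:removal} and Corollary~\ref{cor} are proved in Section~\ref{sec:removal}, and Proposition~\ref{prop:lower} in Section~\ref{sec:lower}.

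\section{Preliminaries}\label{sec:pre}

All logarithms are natural. The $p$-biased measure on $2^V$ is $\mu_p(S)=p^{|S|}(1-p)^{|V\setminus S|}$. A family $\m C\subset2^V$ is \emph{convex} if $S\subset X\subset S'$ and $S,S'\in\m C$ imply $X\in\m C$.

For a random variable $Z$ and a probability measure $\nu$ on a finite set, the \emph{relative entropy} is
\[
D(Z\|\nu)=\sum_z\Pr(Z=z)\log\frac{\Pr(Z=z)}{\nu(z)}\ \ge 0.
\]
We write $d(x\|y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$ for the binary case. We use the chain rule, the joint convexity of relative entropy, the data processing inequality, and the following facts:
\begin{gather}
\nu(\m F)\ge e^{-D(Z\|\nu)}\quad\text{if }Z\in\m F\text{ almost surely},\label{eq:support}\\
d(x\|y)=\sup_{s\in\mathbb R}\big(sx-\log(1-y+ye^s)\big),\label{eq:gibbs}\\
2(x-y)^2\le d(x\|y)\le\frac{(x-y)^2}{y(1-y)}.\label{eq:pinsker}
\end{gather}

\begin{lemma}\label{lem:flow}
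Let $\nu,\nu'$ be probability measures on $2^V$, let $\m A,\m B\subset2^V$ and $\varepsilon>0$. At least one of the following holds.
\begin{itemize}
\item[(i)] There are $\m A_0\subset\m A$ and $\m B_0\subset\m B$ with $\nu(\m A_0)+\nu'(\m B_0)<\varepsilon$ such that $\m A\setminus\m A_0$ and $\m B\setminus\m B_0$ are cross-intersecting.
\item[(ii)] There is a random pair of disjoint sets $(A,B)\in\m A\times\m B$ with $D(A\|\nu),\,D(B\|\nu')\le\log(1/\varepsilon)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the bipartite disjointness graph between $\m A$ and $\m B$, with vertex capacities $\nu$ and $\nu'$. If (i) fails, the max-flow min-cut theorem gives a flow of value at least $\varepsilon$. Normalize it to a probability measure on the edges. Its marginals are pointwise at most $\nu/\varepsilon$ and $\nu'/\varepsilon$.
\end{proof}

For an upward closed $\m A\subset2^V$ and $i\in V$, let
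\[
\m C_i:=\{X\subset V\setminus\{i\}: X\notin\m A,\ X\cup\{i\}\in\m A\}.
\]
This is a convex family on $V\setminus\{i\}$. The Margulis--Russo formula $\frac{d}{dx}\mu_x(\m A)=\sum_i\mu_x(\m C_i)$ gives
\begin{equation}\label{eq:russo}
\sum_{i\in V}\int_0^1\mu_x(\m C_i)\,dx\le1 .
\end{equation}

The next lemma compares the uniform and the biased measures.

\begin{lemma}\label{lem:trace}
Let $1\le k<n$ and $R_N:=4\sqrt{n/(n-N+1)}$. If $F$ is uniform in $\binom{[n]}k$ and $S\subset V\subset[n]$ with $|V|=N$, then $\Pr(F\cap V=S)\le R_N\,\mu_{k/n}(S)$, where $\mu_{k/n}$ is taken on $2^V$. Moreover, $\sum_{1\le N\le L}R_N\le8L$ for $0\le L\le n$.
\end{lemma}

\begin{proof}
With $p=k/n$ and $q=1-p$,
\[
\Pr(F\cap V=S)=\mu_p(S)\,\frac{\Pr(\Bin(n-N,p)=k-|S|)}{\Pr(\Bin(n,p)=k)} .
\]
By standard binomial estimates, the denominator is at least $(8npq)^{-1/2}$, and for $N<n$ the numerator is at most $((n-N)pq)^{-1/2}$. For $N=n$ it is at most $1$. This proves the first claim. For integer $L$ the sum is at most $8\sqrt n\,(\sqrt n-\sqrt{n-L})\le8L$, and the case of real $L$ follows.
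\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section and in Section~\ref{sec:convex} we fix $0<p'\le p<1/2$ and put
\[
q:=1-p,\qquad\zeta:=1-2p,\qquad M_u:=32\,\zeta^{-1}u\,4^u\quad(u\ge1).
\]
We shrink the ground set one element at a time. The cost of a step is controlled by the following key lemma, which is proved in Section~\ref{sec:convex}.

\begin{lemma}\label{lem:key}
Let $\m C\subset2^V$ be convex and $u\ge1$. Suppose that $(A,B)$ is a random pair of disjoint subsets of $V$ such that $A\in\m C$ and $V\setminus B\in\m C$ almost surely, and
\[
D(A\|\mu_p),\ D(B\|\mu_{p'})\le u\log\frac1{pq}.
\]
Then $\int_0^1\mu_x(\m C)\,dx\ge1/M_u$.
\end{lemma}

The model case is $|V|=2u$, $p'=p$ and $\m C=\{S\}$ with $|S|=u$. The integral is then of order $4^{-u}/\sqrt u$.

\subsection{Removing one element}

\begin{lemma}\label{lem:step}
Let $u\ge1$, $|V|>M_u$, and let $\m A,\m B\subset2^V$ be cross-intersecting. Then there are $i\in V$ and cross-intersecting $\m A',\m B'\subset2^{V\setminus\{i\}}$ such that
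\[
\mu_p\big(\{A\in\m A:A\setminus\{i\}\notin\m A'\}\big)+\mu_{p'}\big(\{B\in\m B:B\setminus\{i\}\notin\m B'\}\big)\le p\,(pq)^u .
\]
\end{lemma}

\begin{proof}
Enlarging the families, we may assume that $\m A$ is upward closed and that $\m B=\{B:V\setminus B\notin\m A\}$. Then $\m B$ is upward closed as well. By \eqref{eq:russo}, there is $i$ with $\int_0^1\mu_x(\m C_i)\,dx<1/M_u$. Put
\[
W:=V\setminus\{i\},\qquad\m P:=\m C_i,\qquad\m Q:=\{B\subset W:W\setminus B\in\m C_i\}.
\]
Apply Lemma~\ref{lem:flow} to $\m P,\m Q$, with the measures $\mu_p,\mu_{p'}$ on $2^W$ and $\varepsilon=(pq)^u$. Its second alternative contradicts Lemma~\ref{lem:key}. Hence there are $\m P_0\subset\m P$ and $\m Q_0\subset\m Q$ with $\mu_p(\m P_0)+\mu_{p'}(\m Q_0)<(pq)^u$ such that $\m P\setminus\m P_0$ and $\m Q\setminus\m Q_0$ are cross-intersecting. Define
\[
\m A':=\{A\setminus\{i\}:A\in\m A\}\setminus\m P_0,\qquad
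\m B':=\{B\setminus\{i\}:B\in\m B\}\setminus\m Q_0 .
\]

Suppose that $A'\in\m A'$ and $B'\in\m B'$ are disjoint. We have $A'\cup\{i\}\in\m A$ and $B'\cup\{i\}\in\m B$, and the latter means that $W\setminus B'\notin\m A$. Since $A'\subset W\setminus B'$ and $\m A$ is upward closed, both $A'$ and $W\setminus B'$ belong to $\m C_i$. So $A'\in\m P\setminus\m P_0$ and $B'\in\m Q\setminus\m Q_0$, a contradiction. Thus $\m A',\m B'$ are cross-intersecting.

No member of $\m P$ lies in $\m A$, and no member of $\m Q$ lies in $\m B$. Therefore every $A\in\m A$ with $A\setminus\{i\}\in\m P_0$ contains $i$, and so does every $B\in\m B$ with $B\setminus\{i\}\in\m Q_0$. The quantity to be bounded is thus at most $p\,\mu_p(\m P_0)+p'\mu_{p'}(\m Q_0)\le p(pq)^u$.
\end{proof}

\subsection{The iteration}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Take $p'=b/n$ and start with the pair $(\m A,\m B)$ on the ground set $[n]$. While the current ground set $V$ has size $N>M_t$, let $u\ge t$ be the integer with $M_u<N\le M_{u+1}$, and replace the current pair by the pair given by Lemma~\ref{lem:step}. We end with a ground set $J$ of size at most $M_t$ and a cross-intersecting pair $\m S,\m T\subset2^J$.

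If $A\in\m A\setminus\jun{\m S}$, then at some step $A\cap V$ belongs to the current family but $A\cap(V\setminus\{i\})$ does not belong to the next one. The same holds for $\m B$. By Lemmas~\ref{lem:trace} and~\ref{lem:step}, the sets lost at a step with parameters $N,u$ have total density at most $R_N\,p(pq)^u$. Summing over the steps, we obtain
\begin{align*}
\frac{|\m A\setminus\jun{\m S}|}{\binom na}+\frac{|\m B\setminus\jun{\m T}|}{\binom nb}
&\le\sum_{u\ge t}8M_{u+1}\,p\,(pq)^u
=2^{10}\zeta^{-1}p\sum_{u\ge t}(u+1)(4pq)^u\\
&\le2^{10}\zeta^{-1}p\,\frac{(t+1)(4pq)^t}{(1-4pq)^2}.
\end{align*}
Since $1-4pq=\zeta^2$ and $t+1\le2t$, the theorem follows.
\end{proof}

\section{Technical tool: optimal triples}\label{sec:triples}

A \emph{triple} on $V$ consists of sets $A\subset X\subset V\setminus B$. We compare random triples with one of two \emph{reference laws}.
\begin{itemize}
\item[(R1)] Let $0<\sigma<1$. Each element of $V$ independently lies in $A$ with probability $p$, in $B$ with probability $p'$, and in neither otherwise. An element lying in neither is put into $X$ with probability $\sigma$. Thus $X$ has law $\mu_\tau$, where $\tau=p+\sigma(1-p-p')$.
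\item[(R2)] Here $V=[n]$ with $n>2k$, and the law is uniform on the triples with $|A|=|B|=k$ and $|X|=\lfloor n/2\rfloor$.
\end{itemize}
Under both laws, $A$ and $B$ are conditionally independent given $X$.

Once a reference law is fixed, $D(Y)$ denotes the relative entropy of a part $Y$ of a random triple with respect to the same part of the reference triple. We put $D(Y\mid Z):=D(Y,Z)-D(Z)$. This is the expected relative entropy between the two conditional laws of $Y$ given $Z$.

\begin{lemma}\label{lem:triple}
Fix a reference law, and let $(A^*,B^*)$ be a random pair of disjoint sets, of size $k$ in case (R2). There is a random triple $(A,X,B)$ such that $A$ has the law of $A^*$, $B$ has the law of $B^*$, and
\begin{itemize}
\item[(i)] the conditional law of $X$ given $(A,B)$ is the reference one;
\item[(ii)] $D(X)+D(A,B)=D(A)+D(B)+D(X\mid A)+D(X\mid B)$.
\end{itemize}
\end{lemma}

\begin{proof}
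Consider all laws on the support of the reference law under which $A$ and $B$ have the prescribed marginals. They form a non-empty compact set. Choose one that minimizes $D(A,X,B)$. We have
\begin{align*}
D(A,X,B)&=D(A,B)+D(X\mid A,B),\\
D(A,X,B)&=D(A,X)+D(B,X)-D(X)+I(A;B\mid X),
\end{align*}
where $I$ is the conditional mutual information. The second line uses the conditional independence in the reference law.

Resampling $X$ from its reference conditional law makes $D(X\mid A,B)$ zero and preserves the law of $(A,B)$. Resampling $A$ and $B$ independently given $X$ makes $I(A;B\mid X)$ zero and preserves the laws of $(A,X)$ and $(B,X)$. Both operations produce a triple with the prescribed marginals. By minimality, $D(X\mid A,B)=I(A;B\mid X)=0$. This gives (i), and comparing the two lines gives (ii).
\end{proof}

We call such a triple \emph{optimal}. If $|V|=1$, then either value of $X$ determines one of $A,B$, so $I(A;B\mid X)=0$ automatically. Hence on a one-element ground set (i) implies (ii).

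\section{Convex families: Proof of Lemma \ref{lem:key}}\label{sec:convex}

Throughout this section the reference law is (R1).

\subsection{Reduction to one element}

Call $(\sigma,c_0,c_1)$ \emph{admissible for $(p,p')$} if $0<\sigma<1$, $0\le c_0\le1-\sigma$, $0\le c_1\le\sigma$, and
\begin{equation}\label{eq:adm}
d\big(x+\sigma(1-x-y)\,\big\|\,p+\sigma(1-p-p')\big)\le c_0\,d(x\|p)+c_1\,d(y\|p')
\end{equation}
for all $x,y\ge0$ with $x+y\le1$.

\begin{lemma}\label{lem:tensor}
If $(\sigma,c_0,c_1)$ is admissible for $(p,p')$, then every optimal triple with parameter $\sigma$ satisfies $D(X)\le c_0D(A)+c_1D(B)$.
\end{lemma}

\begin{proof}
Substitute $D(A,B)=\sigma\big(D(A)+D(B\mid A)\big)+(1-\sigma)\big(D(B)+D(A\mid B)\big)$ into Lemma~\ref{lem:triple}(ii). This gives
\begin{align}
D(X)-c_0D(A)-c_1D(B)={}&(1-\sigma-c_0)D(A)+(\sigma-c_1)D(B)\notag\\
&+\big[D(X\mid A)-\sigma D(B\mid A)\big]\notag\\
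&+\big[D(X\mid B)-(1-\sigma)D(A\mid B)\big].\label{eq:four}
\end{align}
Let $V=[N]$, identify sets with their indicator vectors, and put $U_i:=(B_{<i},A_{>i})$. We bound each of the four terms on the right by a sum over $i$ of the corresponding terms for $(A_i,X_i,B_i)$, conditioned on $U_i$.

The reference law is a product, so by convexity extra conditioning on other coordinates can only increase a relative entropy. Hence
\begin{equation}\label{eq:marg}
D(A)=\sum_iD(A_i\mid A_{>i})\le\sum_iD(A_i\mid U_i),\qquad
D(B)=\sum_iD(B_i\mid B_{<i})\le\sum_iD(B_i\mid U_i).
\end{equation}
The coefficients of $D(A)$ and $D(B)$ in \eqref{eq:four} are non-negative.

For the first bracket, put $r:=p'/q$ and $\beta_i:=\Pr(B_i=1\mid A,B_{<i})$. If $A_i=1$, then $B_i$ and $X_i$ are determined. By the chain rule,
\[
D(B\mid A)=\sum_i\E\big[(1-A_i)\,d(\beta_i\|r)\big].
\]
By Lemma~\ref{lem:triple}(i), $X_{<i}$ is a function of $A_{<i}$, $B_{<i}$ and independent coins. Therefore
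\[
D(X\mid A)\le\sum_iD(X_i\mid A,B_{<i},X_{<i})=\sum_i\E\big[(1-A_i)\,d\big(\sigma(1-\beta_i)\,\|\,\sigma(1-r)\big)\big].
\]
The function $\psi(\beta):=d\big(\sigma(1-\beta)\,\|\,\sigma(1-r)\big)-\sigma\,d(\beta\|r)$ is concave on $[0,1]$, since
\[
\psi''(\beta)=\frac{\sigma}{1-\beta}\Big(\frac1{1-\sigma+\sigma\beta}-\frac1\beta\Big)\le0 .
\]
As $(U_i,A_i)$ is a function of $(A,B_{<i})$, Jensen's inequality yields
\begin{align}
D(X\mid A)-\sigma D(B\mid A)&\le\sum_i\E\big[(1-A_i)\,\psi\big(\Pr(B_i=1\mid U_i,A_i)\big)\big]\notag\\
&=\sum_i\big[D(X_i\mid A_i,U_i)-\sigma D(B_i\mid A_i,U_i)\big].\label{eq:br1}
\end{align}
Now interchange $A$ and $B$, replace $X$ by its complement and $\sigma$ by $1-\sigma$, and reverse the order of the coordinates. This leaves $U_i$ unchanged, and the same argument gives
\begin{equation}\label{eq:br2}
D(X\mid B)-(1-\sigma)D(A\mid B)\le\sum_i\big[D(X_i\mid B_i,U_i)-(1-\sigma)D(A_i\mid B_i,U_i)\big].
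\end{equation}

Conditioned on $U_i$, the triple $(A_i,X_i,B_i)$ lives on one element and satisfies Lemma~\ref{lem:triple}(i). So it satisfies (ii), and hence \eqref{eq:four}. Combining this with \eqref{eq:marg}--\eqref{eq:br2}, we get
\[
D(X)-c_0D(A)-c_1D(B)\le\sum_i\big[D(X_i\mid U_i)-c_0D(A_i\mid U_i)-c_1D(B_i\mid U_i)\big].
\]
Each summand is non-positive by \eqref{eq:adm}, applied with $x=\Pr(A_i=1\mid U_i)$ and $y=\Pr(B_i=1\mid U_i)$.
\end{proof}

\subsection{Inequalities on one element}

Put $\theta:=\log2/\log\frac1{pq}$, so that $0<\theta<1/2$. The next inequality determines the exponent in Theorem~\ref{thm:main}. It is an equality at $(x,y)=(1,0)$.

\begin{lemma}\label{lem:two}
For all $x,y\in[0,1]$ we have $d\big(\frac{1+x-y}2\,\big\|\,\frac12\big)\le\theta\big(d(x\|p)+d(y\|p)\big)$.
\end{lemma}

\begin{proof}
Let $\rho:=1/\theta>2$, so that $pq=2^{-\rho}$. We first show that
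\begin{equation}\label{eq:z}
(z+z^{-1})^\rho\ge z^\rho+z^{-\rho}+2^\rho-2\qquad(z>0).
\end{equation}
By symmetry we may assume $z\ge1$, and there is equality at $z=1$. With $w=z^{-2}\le1$, the derivative of the difference of the two sides with respect to $\log z$ is
\[
\rho z^\rho\big[(1+w)^{\rho-1}(1-w)-(1-w^\rho)\big].
\]
This is non-negative, because two applications of Bernoulli's inequality give
\[
(1+w)^{\rho-1}(1-w)\ge1-w+(\rho-1)w(1-w)\ge1-w+w(1-w^{\rho-1})=1-w^\rho .
\]

Divide \eqref{eq:z} by $2^\rho$ and put $z=e^{\theta s}$. We obtain
\[
\cosh(\theta s)^\rho\ge1+pq(e^s+e^{-s}-2)=(q+pe^s)(q+pe^{-s}).
\]
Using \eqref{eq:gibbs} with $s$ for $x$ and with $-s$ for $y$, we conclude that
\[
\theta\big(d(x\|p)+d(y\|p)\big)\ge\theta s(x-y)-\log\cosh(\theta s).
\]
By \eqref{eq:gibbs} again, the supremum of the right-hand side over $s$ is $d\big(\frac{1+x-y}2\|\frac12\big)$.
\end{proof}

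Since \eqref{eq:russo} involves an integral, we also need biases slightly below $1/2$.

\begin{lemma}\label{lem:adm}
For every $s\in[0,1]$ there is $(\sigma,c_0,c_1)$ admissible for $(p,p')$ such that
\[
p+\sigma(1-p-p')=\frac12-\frac{s\zeta}4\qquad\text{and}\qquad c_0+c_1\le2\theta(1+5s).
\]
\end{lemma}

\begin{proof}
Assume first that $p'=p$. By Lemma~\ref{lem:two}, $(\frac12,\theta,\theta)$ is admissible.

Next take $\sigma=\frac14$, for which $\tau=\frac12-\frac\zeta4\in[\frac14,\frac12]$. Lemma~\ref{lem:two} with $y=p$, together with \eqref{eq:pinsker}, gives $(x-p)^2\le2\theta\,d(x\|p)$ for all $x\in[0,1]$. By \eqref{eq:pinsker},
\[
d\big(\tfrac34x+\tfrac14(1-y)\,\big\|\,\tau\big)
\le\tfrac{16}3\big(\tfrac34(x-p)^2+\tfrac14(y-p)^2\big)
\le11\theta\big(\tfrac34d(x\|p)+\tfrac14d(y\|p)\big).
\]
By the joint convexity of $d$, the outer inequality also holds with $1$ in place of $11\theta$. So $(\frac14,\frac34\omega,\frac14\omega)$ is admissible, where $\omega:=\min\{1,11\theta\}$.

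Joint convexity also shows that convex combinations of admissible parameters are admissible. Combine the two choices above with weights $1-s$ and $s$. The resulting bias is $\frac12-\frac{s\zeta}4$, and $c_0+c_1\le2\theta(1-s)+11\theta s\le2\theta(1+5s)$.

Now let $p'<p$, and let $(\sigma,c_0,c_1)$ be the parameters just found for $(p,p)$. Put $\xi:=\frac{p-p'}{1-p-p'}\in(0,1)$ and $y^+:=(1-\xi)y+\xi(1-x)$. Since $p=(1-\xi)p'+\xi(1-p)$, we have
\[
d(y^+\|p)\le(1-\xi)\,d(y\|p')+\xi\,d(x\|p).
\]
Moreover, $1-x-y^+=(1-\xi)(1-x-y)$ and $1-2p=(1-\xi)(1-p-p')$. Applying \eqref{eq:adm} for $(p,p)$ to $(x,y^+)$ therefore shows that
\[
\big((1-\xi)\sigma,\ c_0+\xi c_1,\ (1-\xi)c_1\big)
\]
is admissible for $(p,p')$. The bias and the sum of the two coefficients are unchanged.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:key}}]
Fix $s\in[0,1]$ and take $(\sigma,c_0,c_1)$ from Lemma~\ref{lem:adm}. Let $(A,X,B)$ be an optimal triple with parameter $\sigma$ and the given marginals. The joint law of $A$ and $B$ may have changed, but we still have $A\in\m C$ and $V\setminus B\in\m C$ almost surely. As $\m C$ is convex, $X\in\m C$ almost surely. By Lemma~\ref{lem:tensor},
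\[
D(X)\le2\theta(1+5s)\,u\log\frac1{pq}=(1+5s)\,u\log4 .
\]
So \eqref{eq:support} gives $\mu_{1/2-s\zeta/4}(\m C)\ge4^{-u(1+5s)}$. Finally, $\int_0^1e^{-vs}ds\ge1/(1+v)$ for $v\ge0$, and $5\log4<7$. Hence
\[
\int_0^1\mu_x(\m C)\,dx\ge\frac\zeta4\int_0^14^{-u(1+5s)}\,ds\ge\frac{\zeta\,4^{-u}}{4(1+7u)}\ge\frac1{M_u}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Few disjoint pairs: Proof of Theorem \ref{thm:removal}}\label{sec:removal}

For $0<p<1/2$ and $q=1-p$, put
\[
\kappa(p):=\frac{\log(2q)}{\log(q/p)} .
\]
Since $4pq<1$, we have $\kappa(p)<1/2$. A direct computation gives
\begin{equation}\label{eq:lambda}
\frac{2(1-\kappa(p))}{1-2\kappa(p)}=\lambda(p).
\end{equation}
We need to know how much relative entropy is lost when random elements are added to a set.

\begin{lemma}\label{lem:sdpi}
Let $0<r,s<1$, $r':=r+s(1-r)$ and $\kappa_{r,s}:=\log r'/\log r$. Let $B$ be a random subset of $W$, and obtain $Y$ by adding each element of $W\setminus B$ to $B$ independently with probability $s$. Then $D(Y\|\mu_{r'})\le\kappa_{r,s}\,D(B\|\mu_r)$.
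\end{lemma}

\begin{proof}
Order $W$ and let $\beta_i:=\Pr(B_i=1\mid B_{<i})$. As in the proof of Lemma~\ref{lem:tensor},
\[
D(B\|\mu_r)=\sum_i\E\,d(\beta_i\|r),\qquad D(Y\|\mu_{r'})\le\sum_i\E\,d\big(\beta_i+s(1-\beta_i)\,\|\,r'\big).
\]
So it suffices to show that $G(\beta):=\kappa_{r,s}\,d(\beta\|r)-d(\beta+s(1-\beta)\,\|\,r')$ is non-negative on $[0,1]$. We have $G(r)=G'(r)=G(1)=0$ and
\[
G''(\beta)=\frac{\kappa_{r,s}\,(s+(1-s)\beta)-(1-s)\beta}{\beta(1-\beta)(s+(1-s)\beta)} .
\]
The numerator is affine in $\beta$ and positive at $0$. Thus, for some $\beta_0\in(0,1]$, the function $G$ is strictly convex on $(0,\beta_0)$ and strictly concave on $(\beta_0,1)$. If $r\ge\beta_0$, then $G(1)<0$, which is false. Hence $r<\beta_0$, and $G\ge0$ on $[0,\beta_0]$ by convexity. On $[\beta_0,1]$ the function $G$ is concave and non-negative at both ends.
\end{proof}

Note that $\kappa_{p/q,\,1/2}=\kappa(p)$. We now transfer Lemma~\ref{lem:sdpi} to sets of fixed size.

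\begin{lemma}\label{lem:slice}
For all $\zeta_0>0$ and $0<\eta'<1$ there is $n_0$ such that the following holds for $n\ge n_0$, $k\ge1$ and $p=k/n\le(1-\zeta_0)/2$. Let $|W|=n-k$ and $\lfloor n/2\rfloor\le y\le n-k$. Let $B$ be a random $k$-subset of $W$, and let $Y$ be a uniformly random $y$-subset of $W$ containing $B$. Then
\[
D(Y)\le(\kappa(p)+\eta')\,(D(B)+\log2),
\]
where both relative entropies are taken with respect to the uniform measures.
\end{lemma}

\begin{proof}
For $k\le j\le n-k$, let $\varphi(j)$ be the relative entropy, with respect to the uniform measure on $\binom Wj$, of a uniformly random $j$-superset of $B$. By data processing, $\varphi$ is non-increasing. Put $r:=k/(n-k)=p/q$ and $s:=1/2-\eta'/8$. For $s\ge1/4$ we have $|\partial\kappa_{r,s}/\partial s|\le1/s\le4$, so $\kappa_{r,s}\le\kappa(p)+\eta'/2$.

The law $\Bin(n-k,r)$ has integer mean $k$, so $k$ is a median of it. Let $K$ be independent of $B$ and have this law conditioned on being at least $k$. Let $B^+$ be a uniformly random $K$-superset of $B$. By the chain rule,
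\[
D(B^+\|\mu_r)\le\log2+\E\varphi(K)\le\log2+\varphi(k).
\]
Obtain $Y^+$ from $B^+$ as in Lemma~\ref{lem:sdpi}. The size of $Y^+$ is independent of $B$, and given its size, $Y^+$ is a uniformly random superset of $B$. Hence
\[
\Pr(|Y^+|\le y)\,\varphi(y)\le\E\varphi(|Y^+|)\le D(Y^+\|\mu_{r'})\le\kappa_{r,s}\big(\varphi(k)+\log2\big).
\]
The size $|Y^+|$ is distributed as a $\Bin(n-k,r')$ variable conditioned on an event of probability at least $1/2$. That binomial variable has variance at most $n/4$ and mean
\[
k+s(n-2k)\le n/2-\eta'\zeta_0n/8 .
\]
By Chebyshev's inequality, $\Pr(|Y^+|>y)\le32/(\eta'^2\zeta_0^2n)$. The lemma follows for large $n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:removal}}]
On the range $0<p\le(1-\zeta_0)/2$, the function $\kappa(p)$ is bounded away from $1/2$. By \eqref{eq:lambda}, we can choose $\eta'=\eta'(\zeta_0,\eta)\in(0,1)$ such that $\kappa':=\kappa(p)+\eta'$ satisfies
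\[
1-2\kappa'\ge\eta'\qquad\text{and}\qquad\frac{2(1-\kappa')}{1-2\kappa'}\le\lambda(p)+\eta
\]
throughout this range. Take $n_0$ from Lemma~\ref{lem:slice} and put $c:=\min\{3^{-n_0},e^{-1/\eta'}\}$. If $n<n_0$, the hypothesis says that there are no disjoint pairs at all. So assume $n\ge n_0$.

Suppose that the conclusion fails. Apply Lemma~\ref{lem:flow} with the uniform measure on $\binom{[n]}k$, and then Lemma~\ref{lem:triple} with the reference law (R2). We obtain an optimal triple $(A,X,B)$ with $(A,B)\in\m A\times\m B$ almost surely and
\[
H:=D(A)+D(B)\le2\log(1/\varepsilon).
\]
Put $T:=D(A,B)$. Given $(A,B)$, the set $[n]\setminus X$ is a uniformly random $\lceil n/2\rceil$-superset of $B$ inside $[n]\setminus A$. Applying Lemma~\ref{lem:slice} for each value of $A$ and averaging, we get
\[
D(X\mid A)\le\kappa'\big(D(B\mid A)+\log2\big)=\kappa'\big(T-D(A)+\log2\big).
\]
In the same way, $D(X\mid B)\le\kappa'(T-D(B)+\log2)$. Since $D(X)\ge0$, Lemma~\ref{lem:triple}(ii) gives $T\le H+\kappa'(2T-H+2\log2)$. As $2\kappa'\log 2<1$, it follows that
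\[
T\le\frac{(1-\kappa')H+1}{1-2\kappa'}\le(\lambda(p)+\eta)\log\frac1\varepsilon+\frac1{\eta'} .
\]
The reference law of $(A,B)$ is uniform on the $\binom nk\binom{n-k}k$ disjoint pairs. By \eqref{eq:support}, at least an $e^{-T}\ge c\,\varepsilon^{\lambda(p)+\eta}$ fraction of them lie in $\m A\times\m B$, a contradiction.
\end{proof}

\begin{remark*}
For biased measures there is no loss at all. Use (R1) with $p'=p$ and $\sigma=1/2$, and Lemma~\ref{lem:sdpi} in place of Lemma~\ref{lem:slice}. The same argument gives $T\le\frac12\lambda(p)H$. Hence, if the reference pair lies in $\m A\times\m B$ with probability less than $\varepsilon^{\lambda(p)}$, then $\m A,\m B\subset2^{[n]}$ can be made cross-intersecting by deleting sets of total $\mu_p$-measure less than $\varepsilon$.
\end{remark*}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
Both $\alpha=\alpha(p)$ and $\lambda(p)$ are bounded in terms of $\zeta_0$, and the implied constants below depend only on $\zeta_0$. After decreasing $c$, we may apply Theorem~\ref{thm:removal} with $\varepsilon/2$. Then apply Theorem~\ref{thm:main} to the remaining pair, with the least $t\ge1$ such that $2^{11}\zeta^{-5}t(4pq)^t\le\varepsilon/2$. Since $4pq\le1-\zeta_0^2$, we have $t=O(\log(2/\varepsilon))$. By the minimality of $t$,
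\[
4^{t-1}=(4pq)^{-\alpha(t-1)}=O\big((t/\varepsilon)^\alpha\big).
\]
The bound on $|J|$ follows.
\end{proof}

\section{Tightness: Proof of Proposition \ref{prop:lower}}\label{sec:lower}

For $S\in\binom{[2t]}t$ write $\bar S:=[2t]\setminus S$.

(i) Assign an element $v_S=v_{\bar S}\in[n]\setminus[2t]$ to each complementary pair $\{S,\bar S\}$, using distinct elements for distinct pairs. Let
\[
\m F_S:=\Big\{F\in\tbinom{[n]}k:F\cap[2t]=S,\ v_S\in F\Big\},\qquad\m F:=\bigcup_S\m F_S .
\]
Two $t$-subsets of $[2t]$ meet unless they are complementary, so $\m F$ is intersecting. If $|J|\le\frac14\binom{2t}t$, then $v_S\notin J$ for at least $\frac12\binom{2t}t$ sets $S$.

Fix such an $S$, and join $F\in\m F_S$ to $F'\in\m F_{\bar S}$ when $F\cap F'=\{v_S\}$. This bipartite graph is regular of degree $\binom{n-k-t}{k-t-1}>0$, so it has a perfect matching. The two ends $F,F'$ of an edge have disjoint traces on $J$, and so $F\notin\jun{\m S}$ or $F'\notin\jun{\m T}$. Consequently,
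\[
|\m F_S\setminus\jun{\m S}|+|\m F_{\bar S}\setminus\jun{\m T}|\ge|\m F_S|=\binom{n-2t-1}{k-t-1}.
\]
The families $\m F_S$ are pairwise disjoint, and summing over $S$ proves (i).

(ii) Let $\m G:=\{G\in\binom{[n]}k:|G\cap[2t]|=t\}$. The bipartite disjointness graph between two copies of $\m G$ is regular of degree $\binom{n-k-t}{k-t}>0$. This gives the number of disjoint pairs. The graph has a perfect matching, and one end of each of its $|\m G|$ edges must be deleted. \qed

\end{document}
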